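# A short proof of the preservation theorem for symmetric systems of models of two types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallart proved that forcing with finite symmetric systems of countable and $\aleph_1$-sized elementary submodels is strongly proper for both types of model and, under natural hypotheses, preserves all cardinals and $2^{\aleph_1}=\aleph_2$. We give a short, self-contained proof. The main step, amalgamation over a countable model, becomes one induction with two cases, and it covers the pure, decorated and morass-like forcings at once. We also derive Gallart's applications.

## 1. Introduction

### 1.1 The forcings

The definitions are those of [G]. Fix a regular $\kappa>\omega_2$ and a well-order $\lhd$ of $H(\kappa)$, and put $H=(H(\kappa);\in,\lhd)$. Let $\mathcal S$ be the set of countable elementary submodels of $H$, called *small*. Let $\mathcal L$ be a set of elementary submodels of size $\aleph_1$ that include $\omega_1$, called *large*. A *model* is a member of $\mathcal S\cup\mathcal L$. The letters $M,N$ denote small models and $X,Y$ denote large ones.

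The *hull*, *height* and *trace* of a model $Q$ are
$$\hat Q=\{f(\xi): f\in Q\text{ a function on }\omega_1,\ \xi<\omega_1\},\qquad \varepsilon_Q=\sup(Q\cap\omega_2),\qquad t(Q)=\hat Q\cap\omega_3 .$$
Write $Q\cong R$ if there is an isomorphism
$$\Psi_{QR}:(\hat Q;\in,\lhd,Q)\to(\hat R;\in,\lhd,R)$$
that fixes $\hat Q\cap\hat R$ pointwise. Throughout, $\mathcal L$ is *appropriate*: $X\in M$ implies $X\cap M\in X\cap\mathcal S$, and each $\Psi_{QR}$ sends large models to large models.

The forcing $\mathbb M$ consists of the finite sets $\mathcal M$ of models with the following properties, ordered by reverse inclusion.

1. If $Q,R\in\mathcal M$ have the same height, then $Q\cong R$.
2. Each member of non-maximal height belongs to a member of the next height occurring in $\mathcal M$.
3. If $P,Q,R\in\mathcal M$, $P\in Q$ and $\varepsilon_Q=\varepsilon_R$, then $\Psi_{QR}(P)\in\mathcal M$.
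4. If $X,M\in\mathcal M$ and $X\in M$, then $X\cap M\in\mathcal M$.

The forcing $\mathbb M^{dec}$ consists of pairs $(\mathcal M,d)$, where $\mathcal M\in\mathbb M$ and $d$ assigns a finite subset of $H(\kappa)$ to each height in $\mathcal M$, subject to two rules.

5. If $\varepsilon$ is not the top height, each $x\in d(\varepsilon)$ belongs to a member of $\mathcal M$ of the next height.
6. If $Q,R\in\mathcal M$, $\varepsilon<\varepsilon_Q=\varepsilon_R$ and $x\in d(\varepsilon)\cap Q$, then $\Psi_{QR}(x)\in d(\varepsilon)$.

Extensions enlarge $\mathcal M$ and the sets $d(\varepsilon)$.

Two sets of ordinals form a *split pair* if they can be named $A,B$ so that $A\cap B<A\setminus B<B\setminus A$, with both differences nonempty. A finite set of models is *almost directed* if either its set of traces is directed under inclusion, or it has members $P_0\cong P_1$ whose traces form a split pair and every trace is included in one of these two. It is *morass-like* if it is almost directed, and so is its intersection with the hull of each of its members. The forcing $\mathbb M^{mor}$ is the suborder of $\mathbb M^{dec}$ in which $\mathcal M$ is morass-like.

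Following Mitchell [Mit], a condition $q\in\mathbb P$ is *strongly $Q$-generic* if every dense subset of $\mathbb P\cap Q$ is predense below $q$. The forcing is *strongly proper for $Q$* if every member of $\mathbb P\cap Q$ has such an extension.

**Main Theorem (Gallart [G]).** *Let $\mathbb P$ be any of $\mathbb M$, $\mathbb M^{dec}$, $\mathbb M^{mor}$.*

*(I) $\mathbb P$ is strongly proper for every model. Every condition is strongly generic for each of its models.*

*(II) If $2^{\aleph_1}=\aleph_2$, then $\mathbb P$ is $\aleph_3$-Knaster.*

*(III) If moreover $\mathcal L$ is stationary in $H(\kappa)$, then $\mathbb P$ preserves all cardinals and $2^{\aleph_1}=\aleph_2$.*

### 1.2 Earlier proofs, and what is new

Symmetric systems of countable models are due to Todorčević [T] and were developed by Asperó and Mota [AM]. Chains of models of two types, and their decorations, are due to Neeman [N]. Gallart combined the two methods in [G] and in his thesis [G2]. His is the only proof of the Main Theorem that I know.

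The difficulty is to amalgamate a condition $p\ni M$ with a condition $w\in M$ that extends $p\cap M$. For chains, the proofs in [N] and [VV] locate the gaps of $p\cap M$ and insert a chain of new intersections below each new large model. Gallart adapts this to symmetric systems. After a gap analysis and three propositions on intersections, he runs a recursion that builds three systems at each stage and verifies the axioms for the inserted chains case by case [G, §3.1]. He then revisits the construction for each of the other two forcings [G, §§4.1, 5.3].

What is new here is the proof of amalgamation. It rests on two observations.

* **The axioms can be checked locally.** Symmetry need only be checked between adjacent levels. Closure under intersections need only be checked for one pair of models per small level (Lemmas 1 and 2).
* **One may assume that $M$ is on the top level.** Otherwise $M\in N$ for some model of $p$. One amalgamates first inside that model and then over it.

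No gap analysis or chains of intersections are needed, and each step of the induction introduces a single intersection. Adding a model on top of a condition is a special case of the result. The proof also identifies the amalgam as the greatest lower bound of $p$ and $w$.

I keep two ingredients of the earlier proofs. One is the copying of a system across a level, as in [AM] and [G]. The other is Gallart's passage from $M$ to $X\cap M$ inside a large $X\in M$. Sections 4 and 5 follow the usual arguments, as in [G], and are included so that the account is complete. No lemma about side conditions is quoted.

### 1.3 Elementary facts

**(F1)** $\hat Q$ is the least elementary submodel of $H$ that includes $Q\cup\omega_1$. This follows from the Tarski–Vaught test, since witnesses for $\omega_1$ many instances of a formula can be collected into one function. In particular $\hat X=X$. Also $\hat Q\cap\omega_2=\varepsilon_Q$, since each function $\omega_1\to\omega_2$ in $Q$ has a bound in $Q\cap\omega_2$. If a model $P$ belongs to $\hat Q$, then $\hat P\subseteq\hat Q$ and $\varepsilon_P<\varepsilon_Q$. If $M\in Q$, then $M\subseteq Q$.

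**(F2)** Isomorphisms between hulls are unique, by well-foundedness. So $\Psi_{RS}\circ\Psi_{QR}=\Psi_{QS}$ whenever all three maps are defined. The map $\Psi=\Psi_{QR}$ fixes every ordinal below $\varepsilon_Q=\varepsilon_R$. Hence $\Psi(a)=\Psi[a]$ for each $a\in\hat Q$ of size at most $\aleph_1$. If $P\in\hat Q$ is a model, then $\Psi(P)=\Psi[P]\prec\hat R\prec H$. Thus $\Psi(P)$ is a model of the same size and height, and $\Psi\restriction\hat P$ witnesses $P\cong\Psi(P)$.

**(F3)** Hulls, the relation $\cong$ and the maps $\Psi_{QR}$ are definable in $H$ from the models concerned. In particular, if $X\cong Y$ both belong to $M$, then $\Psi_{XY}\in M$, and this map sends $X\cap M$ onto $Y\cap M$.

## 2. Local form of the axioms

A *tag* is a pair $(\varepsilon,x)\in\omega_2\times H(\kappa)$, and its height is $\varepsilon$. A *node* is a model or a tag. Tags will encode decorations, so a reader interested only in $\mathbb M$ can ignore them.

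A finite set $p$ of nodes is partitioned into *levels* by height. Write $p_{\ge Q}$ for the set of its nodes of height at least $\varepsilon_Q$. Call $p$ a *matrix* if:

* **(M1)** Each level contains a model, and $Q\cong R$ for any two models on the same level.
* **(M2)** Each node below the top level belongs to a model on the next level.
* **(M3)** If $a\in p$, the models $Q,R$ are on the level immediately above $a$, and $a\in Q$, then $\Psi_{QR}(a)\in p$.

A level is called small or large according to its models. A *path* is a chain $a\in Q_1\in\dots\in Q_n$ of nodes of $p$ on consecutive levels, where $n\ge1$ and the $Q_i$ are models.

**Lemma 1.** *Let $p$ be a matrix and $Q\in p$ a model. Let $R$ range over the models on the level of $Q$.*

*(a) Each $a\in p\cap\hat Q$ starts a path that ends at $Q$, and $\Psi_{QR}(a)\in p$.*

*(b) $p\cap\hat Q$ is a matrix, and the part of $p$ below the level of $Q$ is $\bigcup_R\Psi_{QR}[p\cap\hat Q]$. In particular, $\hat Q$ contains a model from each lower level.*

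*(c) If $a\in p\cap\hat Q$ and no large level lies strictly between $a$ and $Q$, then $a\in Q$.*

*Proof.* Paths can be transported. Suppose $a\in Q_1\in\dots\in Q_n$ is a path, $S$ is a model on the level of $Q_n$, and $\Psi=\Psi_{Q_nS}$. Then
$$\Psi(a)\in\Psi(Q_1)\in\dots\in\Psi(Q_{n-1})\in S$$
is a path. To see this, apply (M3) from the top down, using $\Psi\restriction\hat Q_i=\Psi_{Q_i\Psi(Q_i)}$.

By (M2), every node $a$ lower than $Q$ starts a path that ends on the level of $Q$. Transport this path so that it ends at $Q$. If $a\in\hat Q$, then $a$ does not move, because it lies in both hulls. The path can then be transported to any $R$. This gives (a) and (b). For (c), the intermediate models on the path are small, so each is a subset of the next. ∎

By (b) and (c), every model of a matrix contains the height of the preceding level, if there is one. Identify $(\mathcal M,d)$ with
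$$\mathcal M\cup\{(\varepsilon,x):x\in d(\varepsilon)\}.$$
Then $\mathbb M^{dec}$ is exactly the set of matrices satisfying axiom 4, ordered by reverse inclusion. Indeed, axioms 1–3, 5 and 6 give (M1)–(M3), and Lemma 1(a) recovers axioms 3 and 6 from the local version.

Call a set $A\subseteq H(\kappa)$ *closed* if it is closed under the two partial operations
$$(X,M)\mapsto X\cap M\quad(X\in M),\qquad\qquad (Q,R,a)\mapsto\Psi_{QR}(a)\quad(Q\cong R,\ a\in\hat Q).$$
Let $\operatorname{cl}(A)$ be the least closed superset of $A$. Every elementary submodel of $H$ is closed, by (F3). A matrix is closed if and only if it satisfies axiom 4, by Lemma 1(a).

**Lemma 2.** *A matrix $p$ is closed if and only if each small level with a large level below it has a* witness*: a pair $X\in M$, with $M$ on that level and $X$ on the nearest large level below, such that $X\cap M\in p$.*

*Proof.* Closed matrices have witnesses by Lemma 1(b),(c).

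Conversely, let $X\in M$ be a witness, and let $X'\in M'$ be any pair on the same two levels. Put $X''=\Psi_{MM'}(X)\in p\cap M'$. By (F2), (F3) and Lemma 1(a),
$$X'\cap M'=\Psi_{X''X'}\bigl(\Psi_{MM'}(X\cap M)\bigr)\in p .$$
So every such pair is a witness.

Now we show that $Y\cap M\in p$ for all $Y\in M$ in $p$, by induction on $\varepsilon_M$. Let $X$ be the last large model on a path from $Y$ to $M$. Then $X\in M$, so $N=X\cap M\in p$. If $Y=X$, we are done. Otherwise $Y\in N$ and $Y\subseteq X$, so $Y\cap M=Y\cap N\in p$ by induction. ∎

Let $p$ be a matrix and $Q\in p$ a model. Let $v$ be a matrix that is empty or has its top level included in $Q$. Then $v\subseteq\hat Q$, and $v\cup\{Q\}$ is a matrix. The *graft* of $v$ into $p$ at $Q$ replaces everything below the level of $Q$ by copies of $v$:
$$p[Q/v]=p_{\ge Q}\cup\bigcup\{\Psi_{QR}[v]:R\text{ a model of $p$ on the level of }Q\}.$$
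Lemma 1(b) says that $p=p[Q/(p\cap\hat Q)]$.

**Lemma 3.** *The graft $u=p[Q/v]$ is a matrix, and $u\cap\hat R=\Psi_{QR}[v]$ for each model $R$ on the level of $Q$.*

*Proof.* Put $v_R=\Psi_{QR}[v]$. By (F2) and (F3), this is a matrix with the same heights as $v$, and its top level is included in $R$. Also $\Psi_{RS}[v_R]=v_S$. If $a\in v_R\cap\hat S$, then $a=\Psi_{RS}(a)\in v_S$. This proves the second assertion.

Axiom (M2) is now clear. So are (M1) and (M3) for pairs of models on or above the level of $Q$.

It remains to consider models $P\in v_R$ and $P'\in v_S$ of the same height. Put $P''=\Psi_{RS}(P)\in v_S$, and consider the isomorphism
$$\Psi_{P''P'}\circ(\Psi_{RS}\restriction\hat P):(\hat P;\in,\lhd,P)\to(\hat P';\in,\lhd,P').$$
A point of $\hat P\cap\hat P'$ is fixed by $\Psi_{RS}$. It therefore lies in $\hat P''\cap\hat P'$ and is also fixed by $\Psi_{P''P'}$. This gives (M1). A node of $u\cap P$ lies in $v_R$. The map $\Psi_{RS}$ sends it into $v_S$, and $\Psi_{P''P'}$ keeps it there. This gives (M3). ∎

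### Treating the three forcings together

We will build matrices by three operations only:
$$p\cap\hat Q,\qquad v\cup\{Q\},\qquad p[Q/v].\tag{$*$}$$
They clearly preserve the absence of tags. They also preserve being morass-like, a property in which tags are ignored. We check this now.

If $t(P)\subseteq t(Q)$, then $\varepsilon_P\le\varepsilon_Q$. If moreover $P\cong Q$, then $t(Q)=\Psi_{PQ}[t(P)]=t(P)$. Together with (M2), this shows that the maximal traces of a matrix are exactly the traces on its top level. Hence:

> A matrix is almost directed if and only if its top level has at most one trace, or the traces on its top level form a split pair.

This settles the first two operations. For $u=p[Q/v]$, the top level of $u$ is that of $p$. If a model $P\in u$ is higher than $Q$, the top level of $u\cap\hat P$ is that of $p\cap\hat P$. For every other model $P\in u$, Lemma 3 shows that $u\cap\hat P$ is a copy, under some $\Psi_{QR}$, of $v$ or of some $v\cap\hat P_0$ with $P_0\in v$. Such copies preserve almost directedness.

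From now on, fix $\mathbb P$ to be one of the three forcings. A *condition* is a member of $\mathbb P$. We have shown that **a matrix obtained from conditions by an operation $(*)$ is a condition as soon as it is closed.** In particular, $p\cap\hat Q$ is a condition whenever $p$ is a condition and $Q\in p$.

**Lemma 4.**

*(a) Let $v$ be a condition that is empty or has its top level included in the model $Q$. Then $v\cup\{Q\}$ is a condition if $Q$ is large, or $v$ has no large model, or $Y\cap Q\in v$ for some $Y$ on the highest large level of $v$.*

*(b) Let $p$ be a condition, and let $Q\in p$ be a model that is large or on the top level. Suppose that $p\cap\hat Q\subseteq v\subseteq\hat Q$ and that $v\cup\{Q\}$ is a condition. Then $p[Q/v]$ is a condition and equals $\operatorname{cl}(p\cup v)$.*

*Proof.* (a) Apply Lemma 2. The old levels keep their witnesses. If the new level needs one, then $Y\in Q$ by Lemma 1(c), and this pair is a witness.

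(b) The set $v=(v\cup\{Q\})\cap\hat Q$ is a condition, and the graft includes $p\cup v$. Consider a small level of the graft and the nearest large level below it. Since $Q$ is large or on top, their heights are both at most $\varepsilon_Q$ or both at least $\varepsilon_Q$. In the first case $v\cup\{Q\}$ supplies a witness, and in the second case $p$ does. So the graft is closed. By its definition, it is included in $\operatorname{cl}(p\cup v)$. ∎

## 3. Amalgamation

**Theorem 5.** *Let $p$ be a condition and $Q\in p$ a model.*

*(i) $p\cap Q$ is a condition.*

*(ii) If $w$ is a condition and $p\cap Q\subseteq w\subseteq Q$, then $\operatorname{cl}(p\cup w)$ is a condition. It is therefore the greatest lower bound of $p$ and $w$.*

*Proof.* If $Q$ is large, then $Q=\hat Q$. So (i) is already known, and (ii) follows from Lemma 4.

Let $Q=M$ be small. We use induction on the top height of $p$ and, for fixed $p$, downward induction on the level of $M$.

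**Case 1: $M$ is not on the top level.** Choose a model $R\in p$ with $M\in R$. Then $M\subseteq R$, and the theorem holds for $p$ and $R$. So $p\cap R$ is a condition. It contains $M$ and has smaller top height than $p$. By induction, both
$$p\cap M=(p\cap R)\cap M\qquad\text{and}\qquad w'=\operatorname{cl}\bigl((p\cap R)\cup w\bigr)$$
are conditions. Since $R$ is closed, $p\cap R\subseteq w'\subseteq R$. By the theorem for $p$ and $R$, the set $\operatorname{cl}(p\cup w')=\operatorname{cl}(p\cup w)$ is a condition.

**Case 2: $M$ is on the top level.** Put $s=p\cap\hat M$. If $s$ has no large model, then $s=p\cap M$ by Lemma 1. Otherwise fix $X$ on the highest large level of $s$. Lemma 1 and axiom 4 give
$$s_{\ge X}\subseteq M,\qquad s=s[X/(p\cap X)],\qquad X\cap M\in p\cap X.\tag{1}$$

*Proof of (i).* We may assume that $X$ exists. Apply the induction hypothesis to $p\cap X$ and its member $X\cap M$. It shows that $r=p\cap X\cap M$ is a condition. By (1) and (F3), the copying maps in the graft $s[X/(p\cap X)]$ all belong to $M$. Hence $p\cap M=s[X/r]$. This matrix is the intersection of two closed sets, so it is a condition.

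*Proof of (ii).* By Lemma 4(b), applied at $M$, it suffices to find $u$ such that
$$s\cup w\subseteq u\subseteq\hat M\cap\operatorname{cl}(p\cup w)\quad\text{and}\quad u\cup\{M\}\text{ is a condition.}\tag{2}$$

If $X$ exists, then $X\in w$. So if $w$ has no large model, then $s=p\cap M\subseteq w$, and $u=w$ works by Lemma 4(a).

Otherwise choose $Y$ on the highest large level of $w$. If $X$ exists, use (M2) to arrange that $X=Y$ or $X\in Y$. Put $N=Y\cap M$ and
$$q=\begin{cases}\{N\}&\text{if there is no }X,\\ p\cap X&\text{if }X=Y,\\ (p\cap X)\cup\{X,N\}&\text{if }X\in Y.\end{cases}$$
Then $q$ is a condition. In the last case this follows from two applications of Lemma 4(a), because $X\in N$ and $X\cap N=X\cap M\in p\cap X$.

In all cases $N\in q\subseteq Y$ and $q\subseteq p\cup\{N\}$. Therefore $q$ has smaller top height than $p$, and
$$q\cap N\subseteq w\cap Y\subseteq N.$$
By induction, $v=\operatorname{cl}(q\cup(w\cap Y))$ is a condition. Since $Y$ is closed, $v\subseteq Y$. By Lemma 4,
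$$u=w[Y/v]=\operatorname{cl}(w\cup q)$$
is a condition.

We check (2). The condition $u$ agrees with $w$ from the level of $Y$ upwards, and it contains $Y\cap M$. So $u\subseteq\hat M$, and $u\cup\{M\}$ is a condition by Lemma 4(a). Since $N\in\operatorname{cl}(p\cup w)$, we have $u\subseteq\operatorname{cl}(p\cup w)$. Finally, $u$ includes $w\supseteq p\cap M$. If $X$ exists, then $u$ also includes $p\cap X$, and so it includes $s$ by (1), because $u$ is closed. ∎

## 4. Proof of the Main Theorem

**Part (I).** Conditions are finite, so a condition belongs to a model if and only if it is a subset of that model.

Let $Q\in p$, let $q\le p$, and let $D$ be dense in $\mathbb P\cap Q$. By Theorem 5(i), some $w\in D$ extends $q\cap Q$. By Theorem 5(ii), $w$ is compatible with $q$. So $p$ is strongly $Q$-generic.

Applying Theorem 5(ii) to the condition $\{Q\}$ shows that each $w\in\mathbb P\cap Q$ has an extension containing $Q$. This proves (I).

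**Lemma 6.** *Assume $2^{\aleph_1}=\aleph_2$. For $\alpha<\omega_3$, let $Q_\alpha$ be a model containing $\alpha$, and let $A_\alpha\subseteq\hat Q_\alpha$. There is $I\subseteq\omega_3$ of size $\aleph_3$ such that, for all $\alpha<\beta$ in $I$, the set $\{Q_\alpha,Q_\beta\}$ is a condition with one level and $\Psi_{Q_\alpha Q_\beta}[A_\alpha]=A_\beta$.*

*Proof.* Since $\aleph_2^{\aleph_1}=\aleph_2$, we may thin out so that the hulls form a $\Delta$-system with root $\Delta$. The structures
$$(\hat Q_\alpha;\in,\lhd,Q_\alpha,A_\alpha,(x)_{x\in\Delta})$$
have at most $2^{\aleph_1}=\aleph_2$ isomorphism types, so we may assume that they are all isomorphic.

The sets $t(Q_\alpha)\setminus\Delta$ are pairwise disjoint, and they are nonempty for $\alpha\notin\Delta$. At most $\aleph_2$ of them meet any given ordinal below $\omega_3$. So we can recursively select $\aleph_3$ of them, each lying above $\Delta\cap\omega_3$ and above all those selected earlier. Any two of the corresponding traces form a split pair. ∎

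By Theorem 5, the condition $\{Q_\alpha,Q_\beta\}$ is compatible with every condition $w\in Q_\alpha$. Any common extension is closed, so it also extends $\Psi_{Q_\alpha Q_\beta}(w)$.

**Part (II).** Given conditions $p_\alpha$ for $\alpha<\omega_3$, choose small models $Q_\alpha$ containing $\alpha$ and $p_\alpha$. Apply Lemma 6 with $A_\alpha=p_\alpha$. By the preceding remark, the $p_\alpha$ with $\alpha\in I$ are pairwise compatible.

**Part (III).** Let $\mu\in\{\omega,\omega_1\}$, and let $\dot f$ name a function from $\mu$ to $(\mu^+)^V$. Put
$$D_{\dot f}=\{(r,\xi,\eta):r\Vdash\dot f(\xi)=\eta\}.$$
Call a model $Q$ *adapted* to $\dot f$ if $|Q|=\mu$ and $Q\prec(H,\mathbb P,D_{\dot f})$. There are adapted models containing any given element of $H(\kappa)$. For $\mu=\omega_1$ this uses the stationarity of $\mathcal L$.

If $Q$ is adapted and $\xi<\mu$, then densely many members of $\mathbb P\cap Q$ decide $\dot f(\xi)$ to be an element of $Q$. By (I), a condition containing $Q$ forces $\operatorname{ran}\dot f\subseteq Q$. Such conditions are dense as $Q$ varies, so $\dot f$ is forced not to be onto. Thus $\aleph_1$ and $\aleph_2$ are preserved. Larger cardinals are preserved by (II).

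Finally, suppose that $p$ forces the functions $\dot f_\alpha:\omega_1\to2$, for $\alpha<\omega_3$, to be distinct. Choose $X_\alpha$ adapted to $\dot f_\alpha$ and containing $p$ and $\alpha$. Apply Lemma 6 with $A_\alpha=D_{\dot f_\alpha}\cap X_\alpha$. Take $\alpha<\beta$ in $I$, put $\Psi=\Psi_{X_\alpha X_\beta}$, and let $q$ extend both $p$ and $\{X_\alpha,X_\beta\}$.

Let $q'\le q$ and $\xi<\omega_1$. By strong genericity, there is $(r,\xi,i)\in A_\alpha$ with $r$ compatible with $q'$. A common extension of $r$ and $q'$ also extends $\Psi(r)$, and $(\Psi(r),\xi,i)\in A_\beta$. So it forces $\dot f_\alpha(\xi)=\dot f_\beta(\xi)$. Hence $q\Vdash\dot f_\alpha=\dot f_\beta$, a contradiction. ∎

## 5. The applications

For a family $\mathcal F$, write $\mathcal F|A=\{B\in\mathcal F:B\subsetneq A\}$. We use Velleman's simplified morasses [V] in the form given in [G]. A *simplified $(\omega_2,1)$-morass* is a family $\mathcal F\subseteq[\omega_3]^{\le\aleph_1}$ that is well-founded and directed under inclusion, has union $\omega_3$, and satisfies the following for $A,B\in\mathcal F$.

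* $\mathcal F|A$ has size at most $\aleph_1$.
* If $A$ and $B$ have the same rank, there is an order isomorphism $A\to B$, and it carries $\mathcal F|A$ onto $\mathcal F|B$.
* $\mathcal F|A$ is directed, or it equals $\{A_0,A_1\}\cup\mathcal F|A_0\cup\mathcal F|A_1$ for a split pair $A_0,A_1$ of equal rank.

**Theorem 7 (Gallart [G]).** *Suppose that $\mathcal L$ is stationary. For (c)–(e), suppose also that $2^{\aleph_1}=\aleph_2$.*

*(a) The heights of the large models added by $\mathbb M$ form an unbounded subset of $\omega_2$ that contains its limit points of cofinality $\omega_1$.*

*(b) $\mathbb M^{dec}$ adds a club $C\subseteq\omega_2$ with no infinite subset in $V$.*

*(c) $\mathbb M$ adds a Kurepa tree on $\omega_2$ with at least $\kappa$ cofinal branches.*

*(d) $\mathbb M^{dec}$ adds $f:C\to\omega_2$ such that, for each nonzero $\alpha<\omega_3$, $f$ exceeds a canonical function for $\alpha$ on a tail of $C$.*

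*(e) $\mathbb M^{mor}$ adds a simplified $(\omega_2,1)$-morass.*

The ideas behind (a) and (b) come from Neeman [N], those behind (c) from Kuzeljević and Todorčević [KT], and those behind (e) from Miyamoto [Miy].

*Proof.* Let $G$ be generic, let $g$ be the set of models in $\bigcup G$, and let $C$ be the set of their heights. By density, each element of $H(\kappa)^V$ belongs to a small member and to a large member of $g$. This gives unboundedness in (a) and (b).

Any finitely many members of $g$ lie in one condition of $G$, so Lemma 1 gives the following.

> (†) If $P,Q\in g$ and $\varepsilon_P<\varepsilon_Q$, then $P\in\hat R$ for some $R\in g$ of height $\varepsilon_Q$. For any $R,Q\in g$ of equal height, $\Psi_{RQ}$ maps $g\cap\hat R$ onto $g\cap\hat Q$.

**(a)** Let $\nu$ be a limit point of cofinality $\omega_1$, and let $Q\in g$ have the least height $\ge\nu$.

Suppose $Q$ is small. Take $p\in G$ containing $Q$ and a model with height in the interval $(\sup(Q\cap\nu),\nu)$. The height of the level preceding $Q$ in $p$ lies in this interval and belongs to $Q$, which is impossible. So $Q$ is large.

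If $\nu<\varepsilon_Q$, take $M\in g$ containing $\nu$ and $Q$. Then $Q\cap M\in g$ has height strictly between $\nu$ and $\varepsilon_Q$, a contradiction. Hence $\nu=\varepsilon_Q$.

**(b)** The following remarks apply to both $\mathbb M^{dec}$ and $\mathbb M^{mor}$. Suppose $x\in Q\in p$, where $Q$ is a model and the level preceding $Q$ has height $\eta$. We may extend $p$ by adding the tags $(\eta,\Psi_{QR}(x))$ for all models $R$ on the level of $Q$. Axiom (M3) holds because these maps compose and fix common points. This yields:

> (‡) If $Q\in g$, and $C\cap\varepsilon_Q$ is nonempty and has no maximum, then each $x\in Q$ belongs to some $R\in g\cap\hat Q$.

Indeed, by density some $p\in G$ contains $Q$ and a tag $(\eta,x)$ with $\eta<\varepsilon_Q$. Extending $p$ within $G$, we may assume that it has a level strictly between $\eta$ and $\varepsilon_Q$. Let $R$ be the first model on a path from the tag to $Q$.

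Let $\nu<\omega_2$ be a limit point of $C$, and let $Q\in g$ have the least height $\ge\nu$. By (‡), $Q\cap\omega_2\subseteq\nu$. So $\nu=\varepsilon_Q\in C$, and $C$ is closed.

Suppose $p$ forces that an infinite set $B\in V$ is included in $C$. We may assume that $\min B$ is a height in $p$. Choose $\nu\in B$ that is not a height in $p$, and let $\eta$ be the greatest height in $p$ below $\nu$. Extend $p$ to contain a tag $(\eta,\xi)$ with $\nu\le\xi<\omega_2$. This is possible as above if there is a next level, and tags on the top level are unrestricted. By (M2), the extension forces $\nu\notin C$, a contradiction.

**(c)** For $\alpha<\kappa$, define $b_\alpha:\omega_2\to\omega_2$ as follows. If some $P\in g$ of height $\varepsilon$ has $\alpha\in\hat P$, put $b_\alpha(\varepsilon)=\operatorname{ot}(\hat P\cap\alpha)$. Otherwise put $b_\alpha(\varepsilon)=0$. This is well defined by (M1). A member of $g$ containing distinct $\alpha$ and $\beta$ shows that $b_\alpha\ne b_\beta$.

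Fix a large $X\in g$. If $\alpha$ belongs to no member of $g$ of height $\varepsilon_X$, then $b_\alpha\restriction\varepsilon_X$ is zero by (†). If $\alpha$ belongs to such a member $Y$, then by (†) this restriction can be computed from $g\cap Y$ alone. It therefore equals $b_{\Psi_{YX}(\alpha)}\restriction\varepsilon_X$. So there are at most $\aleph_1$ restrictions to $\varepsilon_X$. The proper initial segments of the $b_\alpha$ form the required tree.

**(d)** Put $f(\varepsilon_Q)=\operatorname{ot}(t(Q))$ for $Q\in g$. A surjection $\pi:\omega_2\to\alpha$ in $V$ gives the canonical function $\nu\mapsto\operatorname{ot}(\pi[\nu])$. By (†), every sufficiently large $\nu\in C$ is the height of some $Q\in g$ with $\pi,\alpha\in\hat Q$. Then
$$\operatorname{ot}(\pi[\nu])\le\operatorname{ot}(\hat Q\cap\alpha)<f(\nu).$$

**(e)** Let $\mathcal F=\{t(Q):Q\in g\}$. By density, it is directed and has union $\omega_3$. We claim that
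$$\mathcal F|t(Q)=\{t(P):P\in g\cap\hat Q\}.\tag{3}$$
The inclusion $\supseteq$ is clear. Suppose $P\in g$ and $t(P)\subsetneq t(Q)$. Then $\varepsilon_P<\varepsilon_Q$, as noted in Section 2. Choose $R$ as in (†). The map $\Psi_{RQ}$ fixes $t(P)$ pointwise, so $\Psi_{RQ}(P)\in g\cap\hat Q$ has the same trace as $P$. This proves (3).

By (3) and (†), $\mathcal F$ is well-founded, $\mathcal F|t(Q)$ has size at most $\aleph_1$, and $t(Q)$ has rank $\operatorname{ot}(C\cap\varepsilon_Q)$. Thus equal ranks mean equal heights, and the maps $\Psi_{QR}$ give the required order isomorphisms.

For the last clause, we may assume that $C\cap\varepsilon_Q$ is nonempty.

Suppose first that it has a maximum $\eta$. Let $T$ be the set of traces of the members of $g\cap\hat Q$ of height $\eta$. By Lemma 1(a), each member of $\mathcal F|t(Q)$ is included in a member of $T$. Any finitely many members of $T$ are top-level traces of one almost directed matrix $p\cap\hat Q$, where $Q\in p\in G$. So $T$ is a singleton or a split pair, as required.

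Suppose now that it has no maximum, and let $P_0,P_1\in g\cap\hat Q$. By Lemma 1(a), there are models $P_0',P_1'\in Q$ with $t(P_i)\subseteq t(P_i')$. Apply (‡) to $\{P_0',P_1'\}$. The resulting $R\in g\cap\hat Q$ satisfies $t(P_0)\cup t(P_1)\subseteq t(R)$. So $\mathcal F|t(Q)$ is directed. ∎
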